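\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\R{\mathbb{R}}
\def\var{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
  {\Large A short proof of mass conservation for discrete
    coagulation-fragmentation equations with diffusion\par}
  \bigskip
  Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Ca\~nizo, Desvillettes and Fellner proved that the discrete
  coagulation-frag\-men\-tation equations with non-degenerate diffusion
  conserve mass, and propagate a superlinear moment, when the
  coagulation coefficients are at most linear and are sublinear away
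  from the diagonal. We give a short proof of their theorem. Mass
  conservation is read off the weak solution itself, from one explicit
  cut-off and dominated convergence. The superlinear moment then
  follows from Dini's theorem.

  The proof does not use the condition away from the diagonal. A brief
  additional argument also removes the assumption that the initial
  mass density lies in $L^2$.
\end{abstract}

\noindent{Subject Class: 35B45, 35K57, 82D60}

\section{Introduction}

Let $\Omega \subseteq \R^N$ be a bounded open set with regular boundary
and outer normal $\nu$. Let $c_i(t,x) \geq 0$ be the concentration, at
time $t \geq 0$ and position $x \in \Omega$, of clusters made of
$i \geq 1$ particles. When clusters diffuse, merge in pairs and break
up, the concentrations solve
\begin{equation}
  \label{eq:cfd}
  \partial_t c_i - d_i \Delta c_i = Q_i + F_i \ \text{ in } \Omega,
  \qquad
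  \nabla c_i \cdot \nu = 0 \ \text{ on } \partial\Omega,
  \qquad
  c_i(0) = c_i^0,
\end{equation}
with diffusion constants $d_i > 0$ and
\begin{equation}
  \label{eq:QF}
  \begin{split}
    Q_i = Q_i^+ - Q_i^-
    &:= \frac12 \sum_{j=1}^{i-1} a_{i-j,j}\, c_{i-j}\, c_j
    - \sum_{j=1}^\infty a_{i,j}\, c_i\, c_j,
    \\
    F_i = F_i^+ - F_i^-
    &:= \sum_{j=1}^\infty B_{i+j}\, \beta_{i+j,i}\, c_{i+j} - B_i\, c_i .
  \end{split}
\end{equation}
The coagulation rates $a_{i,j}$, the fragmentation rates $B_i$ and the
mean numbers of fragments $\beta_{i,j}$ are subject to
\begin{equation}
  \label{eq:hyps0}
  a_{i,j} = a_{j,i} \geq 0, \quad
  B_i,\, \beta_{i,j} \geq 0, \quad
  B_1 = 0, \quad
  \sum_{j=1}^{i-1} j\, \beta_{i,j} = i \quad (i \geq 2).
\end{equation}
We write $\rho := \sum_i i\, c_i$ for the mass density,
$\rho^0 := \sum_i i\, c_i^0$ for its initial value, and
$\Omega_T := [0,T] \times \Omega$. Formally
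$\sum_i i\,(Q_i + F_i) = 0$, so the total mass $\int_\Omega \rho\,dx$
should be constant. For fast-growing $a_{i,j}$, however, mass may escape
to infinite sizes in finite time. This is called \emph{gelation}. The
purpose of this note is to give a simpler proof of the theorem of
Ca\~nizo, Desvillettes and Fellner \cite[Theorem 1.9]{CDF} on the
absence of gelation.
\medskip

That theorem concerns the solutions built by Lauren\c cot and Mischler
\cite{LM02} for coefficients such that
\begin{equation}
  \label{eq:LM}
  \lim_{j \to \infty} \frac{a_{i,j}}{j}
  = \lim_{j \to \infty} \frac{B_{i+j}\, \beta_{i+j,i}}{i+j} = 0
  \qquad \text{for each } i \geq 1 .
\end{equation}

\begin{dfn}
  \label{dfn:weak}
  A global weak solution of \eqref{eq:cfd}--\eqref{eq:QF} is a sequence
  of nonnegative functions
  $c_i \in \mathcal{C}([0,+\infty); L^1(\Omega))$, with
  $Q_i^\pm, F_i^\pm \in L^1(\Omega_T)$ for all $T > 0$, such that for
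  all $t \geq 0$ and $i \geq 1$
  \begin{gather}
    \label{eq:mass-upper}
    \int_\Omega \rho(t)\,dx \leq \int_\Omega \rho^0\,dx < +\infty,
    \\
    \label{eq:mild}
    c_i(t) = e^{d_i t \Delta} c_i^0
    + \int_0^t e^{d_i (t-s) \Delta} (Q_i + F_i)(s)\,ds .
  \end{gather}
  Here $e^{t\Delta}$ is the Neumann heat semigroup on $L^1(\Omega)$.
\end{dfn}

\begin{thm}[Lauren\c cot--Mischler \cite{LM02}]
  \label{thm:LM}
  Assume \eqref{eq:hyps0} and \eqref{eq:LM}, and let $c_i^0 \geq 0$ with
  $\rho^0 \in L^1(\Omega)$. Then \eqref{eq:cfd}--\eqref{eq:QF} has a
  global weak solution, obtained as a limit of solutions of truncated
  systems.
\end{thm}

The truncation is recalled in Section \ref{sec:L2}. Theorem
\ref{thm:LM} allows gelling coefficients, and serves here only to
specify the solutions under study. Two further assumptions are made in
\cite{CDF}:
\begin{gather}
  \label{eq:diffusion}
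  0 < d := \inf_i d_i, \qquad D := \sup_i d_i < +\infty,
  \\
  \label{eq:data}
  \rho^0 \in L^2(\Omega).
\end{gather}
They give the following version of \cite[Proposition 1.3]{CDF}, which we
prove directly.

\begin{prp}
  \label{prp:L2}
  Under \eqref{eq:hyps0}, \eqref{eq:LM}, \eqref{eq:diffusion} and
  \eqref{eq:data}, every solution given by Theorem \ref{thm:LM}
  satisfies, for all $T > 0$,
  \begin{equation}
    \label{eq:L2}
    \norm{\rho}_{L^2(\Omega_T)}
    \leq \frac{D}{d}\, \sqrt{T}\, \norm{\rho^0}_{L^2(\Omega)} .
  \end{equation}
\end{prp}

To go from this bound to mass conservation we need only linear growth
of the coagulation coefficients.

\begin{hyp}
  \label{hyp:linear}
  There is $K > 0$ such that $a_{i,j} \leq K\,(i+j)$ for all
  $i,j \geq 1$.
\end{hyp}

\begin{thm}
  \label{thm:main}
  Assume \eqref{eq:hyps0}, \eqref{eq:LM}, \eqref{eq:diffusion},
  \eqref{eq:data} and Hypothesis \ref{hyp:linear}, and let $\{c_i\}$ be
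  any solution given by Theorem \ref{thm:LM}. Then
  \begin{equation}
    \label{eq:mc}
    \int_\Omega \rho(t)\,dx = \int_\Omega \rho^0\,dx
    \qquad (t \geq 0).
  \end{equation}
  Moreover, there are an increasing sequence of positive numbers
  $\psi_i \to +\infty$ and an increasing function $C(T) > 0$ such that,
  for all $T > 0$,
  \begin{equation}
    \label{eq:moment}
    \int_\Omega \sum_{i=1}^\infty i\, \psi_i\, c_i(t)\,dx \leq C(T)
    \qquad (0 \leq t \leq T).
  \end{equation}
\end{thm}

\begin{rem}[Range of coefficients]
  Theorem 1.9 of \cite{CDF} is the same statement with Hypothesis
  \ref{hyp:linear} replaced by
  \begin{equation}
    \label{eq:theta}
    a_{i,j} \leq (i+j)\, \theta(j/i) \quad (j \geq i),
    \qquad \theta > 0 \text{ bounded},
    \quad \lim_{y \to \infty} \theta(y) = 0 .
  \end{equation}
  It follows from Theorem \ref{thm:main} with $K = \sup \theta$. The
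  coefficients
  \begin{equation*}
    a_{i,j} = i\, \frac{\log(1+j)}{\log(1+i)}
    + j\, \frac{\log(1+i)}{\log(1+j)}
  \end{equation*}
  satisfy \eqref{eq:LM} and Hypothesis \ref{hyp:linear}, but not
  \eqref{eq:theta} (take $j = i^2$). Up to the shift in the logarithms,
  this is one of the two examples left open in \cite[Remark 1.10]{CDF}.
  The other one, $a_{i,j} = i+j$, violates \eqref{eq:LM}, and we do not
  construct solutions for it.
\end{rem}

The same method shows that finite initial mass is enough.

\begin{thm}
  \label{thm:L1}
  Theorem \ref{thm:main} remains true if \eqref{eq:data} is weakened to
  $\rho^0 \in L^1(\Omega)$.
\end{thm}

Let us compare with earlier proofs. In \cite{CDF}, the moment bound
\eqref{eq:moment} is proved first, uniformly over the truncated systems,
and \eqref{eq:mc} is deduced from it. The weight $\psi_i$ must then be
designed in advance, to fit both $\theta$ and the initial data. This
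takes two lemmas on slowly growing sequences and a separate estimate in
each of the regions $j \leq i$, $i < j \leq i^2$ and $j > i^2$. A
tightness argument for \eqref{eq:mc} is also sketched in
\cite[Remark 4.3]{CDF}. It uses a logarithmic cut-off, and makes the
error small uniformly in $(i,j)$ by means of \eqref{eq:theta} and
another division into regions.

We take the steps in the opposite order. Only \eqref{eq:L2} is taken
from the truncated systems. After that we deal with one fixed solution,
so the error made by a cut-off need only vanish for each fixed pair
$(i,j)$, and be dominated by a multiple of $i c_i\, j c_j$, whose sum
$\rho^2$ is integrable. No weight has to be designed, and $\theta$ plays
no role. Once \eqref{eq:mc} is known, \eqref{eq:moment} follows without
further use of the equation.

The individual tools are not new. In the spatially homogeneous case,
proofs that a given weak solution conserves mass go back at least to
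Ball and Carr \cite{BC}; see also \cite[Theorem 3.1]{BGL}. The closest
to ours is that of Ferreira and Pirnes \cite[Theorem 1.3]{FP}, who treat
homogeneous pure coagulation by dominated convergence along compactly
supported Lipschitz test functions. The $L^2$ bound originates in the
duality method of Pierre and Schmitt \cite{PS}, and the idea of using it
against gelation is that of \cite{CDF}. Its proof by integration in
time, with no dual problem, is the one presented by Pierre \cite{P}.
Bounds of this kind for $L^1$ data, as needed for Theorem \ref{thm:L1},
are known for reaction-diffusion systems \cite{PR,LP}. Our contribution
is the observation that, with the $L^2$ bound, the homogeneous argument
applies directly to the weak solutions of \eqref{eq:cfd} and yields the
whole theorem.

Other results on mass conservation for \eqref{eq:cfd} rest on bounds for
higher moments, and do not contain Theorem \ref{thm:main}. Hammond and
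Rezakhanlou \cite{HR} allow linear growth in the absence of
fragmentation, for nonincreasing $d_i$ and under stronger assumptions on
the data. Breden \cite{Br} treats strong fragmentation. Recently, Bouton
\cite{Bo} constructed mass-conserving classical solutions under
Hypothesis \ref{hyp:linear} without \eqref{eq:LM}, thus including
$a_{i,j} = i+j$, for $N \leq 2$, polynomially bounded $B_i$, and smooth
data decaying rapidly in $i$.
\medskip

Section \ref{sec:L2} contains the proof of Proposition \ref{prp:L2}, and
Section \ref{sec:mass} that of Theorem \ref{thm:main}. Theorem
\ref{thm:L1}, on which nothing else depends, is proved in Section
\ref{sec:L1}.

\section{The a priori estimate}
\label{sec:L2}

A solution given by Theorem \ref{thm:LM} is constructed as follows (see
\cite{LM02} and \cite[Section 2]{CDF}). Discarding the reactions which
involve large sizes and regularising the data turns \eqref{eq:cfd} into
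a finite system, whose reaction terms satisfy
$\sum_i i\,(Q_i + F_i) = 0$. It has a nonnegative regular solution
$\{c_i^n\}$, where $n$ is the truncation parameter. Along a subsequence,
$c_i^n \to c_i$ in $L^1(\Omega_T)$ and almost everywhere, for all $i$
and $T$. The only regularity we use is
$c_i^n \in \mathcal{C}([0,T]; L^2(\Omega)) \cap L^2(0,T; H^1(\Omega))$.
As in \cite{CDF}, the regularisation is understood not to increase the
$L^1$ and $L^2$ norms of the initial mass density. This is the case for
the cut-off $\min\{c_i^0, n\}$, with or without smoothing by
$e^{\Delta/n}$.

\begin{proof}[Proof of Proposition \ref{prp:L2}]
  Set $\rho^n := \sum_i i\, c_i^n$ and
  $\sigma^n := \sum_i d_i\, i\, c_i^n$, so that
  $d \rho^n \leq \sigma^n \leq D \rho^n$. The truncated equations give
  $\partial_t \rho^n = \Delta \sigma^n$ with
  $\nabla \sigma^n \cdot \nu = 0$, and hence
  \begin{equation*}
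    \rho^n(t) - \Delta \int_0^t \sigma^n(s)\,ds = \rho^n(0).
  \end{equation*}
  Multiply by $\sigma^n(t)$ and integrate over $\Omega_T$. After an
  integration by parts in $x$, the second term is an exact time
  derivative. With $W := \int_0^T \sigma^n\,dt$ we obtain
  \begin{equation}
    \label{eq:energy}
    \int_{\Omega_T} \rho^n \sigma^n\,dx\,dt
    + \frac12 \int_\Omega |\nabla W|^2\,dx
    = \int_\Omega \rho^n(0)\, W\,dx .
  \end{equation}
  By the Cauchy--Schwarz inequality,
  \begin{equation*}
    d\, \norm{\rho^n}_{L^2(\Omega_T)}^2
    \leq \norm{\rho^0}_{L^2(\Omega)}\,
    D \sqrt{T}\, \norm{\rho^n}_{L^2(\Omega_T)} .
  \end{equation*}
  Thus $\rho^n$ satisfies \eqref{eq:L2}. So does $\rho$, by Fatou's
  lemma, since $\rho \leq \liminf_n \rho^n$ almost everywhere.
\end{proof}

\section{Mass conservation}
\label{sec:mass}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  \emph{Step 1: the mass is constant.} Let $\{w_i\}_{i \geq 1}$ be a
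  nonincreasing sequence which vanishes for large $i$. At almost every
  $(t,x)$ all the series in \eqref{eq:QF} converge, and we may rearrange
  any finite linear combination of them. The symmetry of $a_{i,j}$ and
  the last condition in \eqref{eq:hyps0} give, respectively,
  \begin{align*}
    \sum_i i\, w_i\, Q_i
    &= \sum_{i,j} a_{i,j}
    \Big( \frac{i+j}{2}\, w_{i+j} - i\, w_i \Big) c_i\, c_j
    = - \sum_{i,j} a_{i,j}\, (w_i - w_{i+j})\, i\, c_i\, c_j,
    \\
    \sum_i i\, w_i\, F_i
    &= \sum_{i \geq 2} B_i\, c_i
    \sum_{j=1}^{i-1} j\, \beta_{i,j}\, (w_j - w_i) \geq 0 .
  \end{align*}
  Multiply \eqref{eq:mild} by $i\,w_i$, sum in $i$ and integrate over
  $\Omega$. As the Neumann semigroup preserves integrals, this yields
  \begin{multline}
    \label{eq:cutoff}
    \int_\Omega \sum_i i\, w_i\, c_i^0\,dx
    - \int_\Omega \sum_i i\, w_i\, c_i(t)\,dx
    \\
    \leq \int_{\Omega_t} \sum_{i,j}
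    a_{i,j}\, (w_i - w_{i+j})\, i\, c_i\, c_j\,dx\,ds .
  \end{multline}
  For $k \geq 1$ we choose $w_i := (1 - i/k)_+$. Then
  \begin{equation*}
    w_i - w_{i+j} \leq \frac{j}{\max\{k,\, i+j\}} .
  \end{equation*}
  Indeed, equality holds if $i+j \leq k$, and otherwise the left hand
  side is $(1 - i/k)_+ \leq 1 - i/(i+j)$. By Hypothesis
  \ref{hyp:linear}, the right hand side of \eqref{eq:cutoff} is
  therefore at most
  \begin{equation*}
    K \int_{\Omega_t} \sum_{i,j}
    \min\Big\{ \frac{i+j}{k},\, 1 \Big\}\, i c_i\; j c_j\,dx\,ds .
  \end{equation*}
  This tends to $0$ as $k \to \infty$ by dominated convergence, because
  $\sum_{i,j} i c_i\, j c_j = \rho^2$ is integrable on $\Omega_t$ by
  Proposition \ref{prp:L2}. On the left of \eqref{eq:cutoff}, each $w_i$
  increases to $1$. Hence
  $\int_\Omega \rho^0\,dx \leq \int_\Omega \rho(t)\,dx$, which together
  with \eqref{eq:mass-upper} proves \eqref{eq:mc}.
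  \medskip

  \noindent
  \emph{Step 2: a superlinear moment.} Let
  $m := \int_\Omega \rho^0\,dx$. By \eqref{eq:mc}, the tails
  \begin{equation*}
    r_k(t) := \int_\Omega \sum_{i > k} i\, c_i(t)\,dx
    = m - \sum_{i \leq k} i \int_\Omega c_i(t)\,dx
  \end{equation*}
  are continuous in $t$. They decrease to $0$ as $k \to \infty$, and by
  Dini's theorem they do so uniformly on compact intervals. We can thus
  pick integers $k_1 < k_2 < \cdots$ with $r_{k_l} \leq 2^{-l}$ on
  $[0,l]$. As in the usual proof of de la Vall\'ee-Poussin's lemma, set
  \begin{equation*}
    \psi_i := \frac{i}{i+1} + \#\{ l \geq 1 : k_l < i \} .
  \end{equation*}
  This sequence is positive, strictly increasing and unbounded. For
  $t \in [0,T]$, we use $r_{k_l}(t) \leq m$ when $l < T$ and
  $r_{k_l}(t) \leq 2^{-l}$ when $l \geq T$, and find
  \begin{equation*}
    \int_\Omega \sum_i i\, \psi_i\, c_i(t)\,dx
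    \leq m + \sum_{l \geq 1} r_{k_l}(t)
    \leq m + T m + 1 .
  \end{equation*}
  So \eqref{eq:moment} holds with $C(T) := (1+T)(1+m)$.
\end{proof}

\begin{rem}[Other solutions]
  Assumptions \eqref{eq:LM}, \eqref{eq:diffusion} and \eqref{eq:data}
  entered only through Proposition \ref{prp:L2}. Under \eqref{eq:hyps0}
  and Hypothesis \ref{hyp:linear}, both conclusions therefore hold for
  every weak solution such that $\rho \in L^2(\Omega_T)$ for all $T$,
  however it was obtained.
\end{rem}

\begin{rem}[Dependence of the weight]
  Our $\psi_i$ depends on the solution, as the statement allows. The
  weight built in \cite{CDF} depends only on the data, and under
  \eqref{eq:theta} this too can be recovered from \eqref{eq:cutoff}.
  For $0 < \var \leq 1$, take the logarithmic cut-off of
  \cite[Remark 4.3]{CDF}, in the form $w_i := (1 - \var^2 \log i)_+$.
  Then $w_i - w_{i+j} \leq \min\{\var^2 j/i,\, 1\}$. Using the first
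  bound for $j \leq i/\var$ and the second for $j > i/\var$, we get
  \begin{equation*}
    a_{i,j}\, (w_i - w_{i+j}) \leq \delta(\var)\, j,
    \qquad
    \delta(\var) := 2 \var \sup \theta
    + 2 \sup_{y \geq 1/\var} \theta(y) .
  \end{equation*}
  For $k \geq e^{1/\var^2}$ and $t \leq T$, it follows from
  \eqref{eq:mass-upper}, \eqref{eq:cutoff} and \eqref{eq:L2} that
  \begin{equation*}
    r_k(t) \leq \int_\Omega \sum_i i\, (1 - w_i)\, c_i^0\,dx
    + \delta(\var)\, \frac{D^2}{d^2}\, T \norm{\rho^0}_{L^2(\Omega)}^2 .
  \end{equation*}
  The right hand side tends to $0$ with $\var$, so the $k_l$ can be
  chosen in terms of $\theta$, $D/d$ and the initial data alone.
\end{rem}

\section{Extension to initial data of finite mass}
\label{sec:L1}

We write $\norm{\cdot}_q$ for the norm of $L^q(\Omega)$. We need Nash's
inequality on a regular bounded domain (a case of the
Gagliardo--Nirenberg inequalities \cite{N}), in the form
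\begin{equation}
  \label{eq:nash}
  \norm{u}_2^2 \leq \var \norm{\nabla u}_2^2
  + C_\Omega\, (1 + \var^{-N/2}) \norm{u}_1^2
  \qquad (u \in H^1(\Omega),\ \var > 0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
  In the notation of Section \ref{sec:L2}, let
  $W(s) := \int_s^T \sigma^n\,dt$. We write \eqref{eq:energy} on the
  interval $[s,T]$ and use
  $d \rho^n(s) \leq \sigma^n(s) = -\partial_s W(s)$ to get
  \begin{equation*}
    d \int_s^T \norm{\rho^n(t)}_2^2\,dt
    + \frac12 \norm{\nabla W(s)}_2^2
    \leq - \frac{1}{2d}\, \partial_s \norm{W(s)}_2^2 .
  \end{equation*}
  Multiply by $s^p$, where $p := 1 + N/2$, and integrate over $[0,T]$.
  Since $W(T) = 0$, Fubini's theorem and an integration by parts give
  \begin{multline*}
    \frac{d}{p+1} \int_0^T t^{p+1} \norm{\rho^n(t)}_2^2\,dt
    \\
    \leq \frac{p}{2d} \int_0^T s^{N/2}
    \Big( \norm{W(s)}_2^2 - \frac{s\,d}{p} \norm{\nabla W(s)}_2^2 \Big)
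    \,ds .
  \end{multline*}
  The truncated systems conserve mass, so
  $\norm{W(s)}_1 \leq D\, T \norm{\rho^n(0)}_1$. By \eqref{eq:nash} with
  $\var = s\,d/p$, the last integrand is then bounded above uniformly in
  $s$ and $n$. Fatou's lemma shows that
  $\rho \in L^2([s,T] \times \Omega)$ whenever $0 < s < T$.

  We may therefore run Step 1 of Section \ref{sec:mass} between two
  times $0 < s < t$. It gives, for every $k$,
  \begin{equation*}
    \int_\Omega \rho(t)\,dx \geq \int_\Omega \rho(s)\,dx
    \geq \sum_{i \leq k} i \int_\Omega c_i(s)\,dx .
  \end{equation*}
  Letting first $s \to 0$ and then $k \to \infty$, and recalling
  \eqref{eq:mass-upper}, we obtain \eqref{eq:mc}. Step 2 applies without
  change.
\end{proof}

\end{document}
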